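\documentclass[11pt,a4paper]{article}
\usepackage{times,url,anysize,amssymb,amsmath,amsthm}
\title{Set-coloring Ramsey numbers at the Tur\'an density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\maketitle
\begin{abstract}
The set-coloring Ramsey number $R(q+1;r,s)$ is at least $A_q(r,s)+1$, where $A_q(r,s)$ is the size of a largest $q$-ary code of length $r$ and distance $s$. Conlon, Fox, Pham and Zhao suspected that equality holds when $s$ is close enough to $(1-\frac1q)r$. For $s=(1-\frac1q)r$ and $r/q$ larger than an absolute constant, we prove that $R(q+1;r,s)\le qr+1$. This is sharp infinitely often for every prime power $q$, and for large $r$ only codes attain it. We also show that the suspected equality is false: for $q=2$ and $s=\frac{r+1}{2}$ it can fail by a factor of $\frac{10}{9}$.
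\end{abstract}

\section{Introduction}
We write $K^k$ for the complete graph on $k$ vertices and $\|G\|$ for the number of edges of a graph $G$. An \emph{$(r,s)$-coloring} of $K^N$ gives every edge a set of $s$ colors from $\{1,\ldots,r\}$. The edges receiving color $c$ form a spanning subgraph $H_c$. Let $R(k;r,s)$ be the least $N$ such that in every $(r,s)$-coloring of $K^N$ some $H_c$ contains a $K^k$. Allowing edges to have more than $s$ colors does not change this number.

Let $A_q(r,s)$ be the largest size of a set of words in $\{1,\ldots,q\}^r$, any two of which differ in at least $s$ positions. If we give each pair of words the positions in which they differ as its colors, then every $H_c$ is $q$-partite. Thus, as observed by Conlon, Fox, He, Mubayi, Suk and Verstra\"ete~\cite{CFHMSV},
\begin{equation}\label{code}
R(q+1;r,s)\ge A_q(r,s)+1 .
\end{equation}
For fixed $q$, both sides are bounded if $s/r$ exceeds the Tur\'an density $1-\frac1q$ by a constant, and both grow at least exponentially in $r$ if it falls short by a constant. In~\cite{CFPZ}, Conlon, Fox, Pham and Zhao study the transition. Two of their results are the following.

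\begin{theorem}\cite{CFPZ}\label{cfpz}
\begin{enumerate}
\item For all $q$ and $\varepsilon>0$ there is a $C$ such that, whenever $j:=(1-\frac1q)r-s+1\ge 1$,
$$R(q+1;r,s)\le\max\{(1+\varepsilon)A_q(r,s-Cj),\,\varepsilon s\}.$$
\item $R(3;2s,s)\le 4s+1$ for all $s>1$.
\end{enumerate}
\end{theorem}

The second part answers a question of Le~\cite{Le}, and it is sharp if there is a Hadamard matrix of order $2s$. For the growth further below the transition see~\cite{CFPZ,LN}, and for the case $s=r-1$ see~\cite{AEGM}.

The authors of~\cite{CFHMSV} expect~\eqref{code} to be close to sharp near the Tur\'an density, and the authors of~\cite{CFPZ} suspect that it is an equality when $s$ is sufficiently close to $(1-\frac1q)r$. We will confirm this at the Tur\'an density itself whenever a code meets the Plotkin bound $qr$ and $r/q$ is large, and we will refute it in general. Note that $s=(1-\frac1q)r$ holds exactly if $r=\lambda q$ and $s=r-\lambda$ for an integer $\lambda$. The main theorem extends the second part of Theorem~\ref{cfpz} to all complete graphs and describes the extremal colorings.

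\begin{theorem}\label{main}
Let $q\ge2$, $\lambda\ge 10^8$, $r=\lambda q$ and $s=r-\lambda$. Then
$$R(q+1;r,s)\le qr+1.$$
If also $\lambda\ge 7q^3$, then in every $(r,s)$-coloring of $K^{qr}$ without a monochromatic $K^{q+1}$, all graphs $H_c$ are $q$-partite. In this case, $R(q+1;r,s)=qr+1$ if and only if $A_q(r,s)=qr$.
\end{theorem}

\begin{corollary}\label{cor}
If $q$ and $\lambda\ge10^8$ are powers of the same prime, then $R(q+1;\lambda q,\lambda(q-1))=\lambda q^2+1$. For $s\ge 10^8$, we have $R(3;2s,s)=4s+1$ if and only if there is a Hadamard matrix of order $2s$.
\end{corollary}

We have made no attempt to optimize the constant. The proof follows the plan by which Pfender~\cite{P} showed that, in a multipartite graph with enough parts, pairwise densities above the Tur\'an density force a complete subgraph. One adds up the many constraints and applies a stability theorem. The constraints also hold in every substructure, and this is used to show that exceptional vertices cost more than they gain. In our setting, colors take the place of pairs of parts.

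For triangles ($q=2$), the parity of $s$ matters. It is remarked in~\cite{CFPZ} that $R(3;2s,s)=(4+o(1))s$. For odd $s$ this estimate is too large by a factor of two.

\begin{theorem}\label{odd}
For odd $s$, we have $R(3;2s,s)\le(2+o(1))s$.
\end{theorem}

This matches~\eqref{code} asymptotically whenever there is a Hadamard matrix of order $2s+2$. With one color fewer, codes are no longer optimal.

\begin{theorem}\label{counter}
Let $b$ be the order of a Hadamard matrix, for instance any power of $2$. Let $r=36b-3$ and $s=\frac{r+1}{2}$. Then
$$R(3;r,s)>20b\quad\mbox{and}\quad A_2(r,s)\le 18b .$$
\end{theorem}

\begin{corollary}
There are infinitely many pairs $(r,s)$ with $s-\frac r2=\frac12$ for which the two sides of~\eqref{code}, with $q=2$, differ by a factor of at least $\frac{10}{9}-o(1)$.
\end{corollary}

These examples lie just above the Tur\'an density. We do not decide whether~\eqref{code} is an equality just below it.

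\section{Extremal colorings}\label{extreme}
We begin with standard facts about codes, see~\cite{MS}. Let $q$ and $r=\lambda q$ be powers of the same prime, and let $\pi:\mathbb F_r\to\mathbb F_q$ be an additive surjection. Consider the $qr$ words $(\pi(ax)+b)_{x\in\mathbb F_r}$ with $a\in\mathbb F_r$ and $b\in\mathbb F_q$. Any two agree in $\lambda$ positions or in none, so $A_q(r,r-\lambda)\ge qr$. Further, $A_2(2s,s)=4s$ if and only if there is a Hadamard matrix of order $2s$. Hence Corollary~\ref{cor} follows from Theorem~\ref{main}.

Plotkin's bound states that $A_2(n,d)\le \frac{2d}{2d-n}$ for $2d>n$. For odd $d$, a parity bit gives $A_2(n,d)=A_2(n+1,d+1)$. Therefore,
\begin{equation}\label{parity}
A_2(2s,s)\le 2s+2\quad\mbox{and}\quad A_2(2s-1,s)\le s+1\quad\mbox{for odd } s.
\end{equation}
A Hadamard matrix of order $2s+2$ gives equality in the first bound.

The reason for~\eqref{parity} is that three binary words have even total distance. A coloring can escape this restriction, since $K^5$ is the union of two pentagons. To exploit this, we need a code made up of five classes.

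\begin{lemma}\label{five}
Let $b$ be the order of a Hadamard matrix. There are five classes of $4b$ vectors each in $\{-1,1\}^{36b-5}$, such that two distinct vectors have inner product $-5$ if they are in the same class and $-1$ otherwise.
\end{lemma}

\begin{proof}
First let $b=1$. Define $F:\mathbb Z_5\times\mathbb Z_4\to\{-1,1\}$ by its rows $F(0,\cdot),\ldots,F(4,\cdot)$, which are
$$({+}{-}{+}{-}),\quad({-}{+}{+}{+}),\quad({-}{+}{-}{-}),\quad({-}{-}{-}{+}),\quad({+}{+}{-}{+}).$$
Let $\Gamma(g,v):=\sum_{h,u}F(h,u)F(h+g,u+v)$. Direct computation gives
$$\Gamma(0,\cdot)=(20,-4,4,-4)\quad\mbox{and}\quad \Gamma(g,\cdot)=(-4,0,0,0)\mbox{ for }g\ne0 .$$
(As $F(2g,v+1)=-F(g,v)$, it is enough to check $g=0$ and $g=1$.) Let $w:\mathbb Z_5\to\{-1,1\}$ be $-1$ exactly at $0$, and let $e_1=({+}{+}{-}{-})$ and $e_2=({+}{-}{-}{+})$ be functions on $\mathbb Z_4$. For $p=(g,v)\in\mathbb Z_5\times\mathbb Z_4$, let $x_p$ be the vector with the following $20+10+1$ coordinates:
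$$F(g+h,v+u)\ \ (h\in\mathbb Z_5,\ u\in\mathbb Z_4),\qquad w(g+h)e_i(v)\ \ (h\in\mathbb Z_5,\ i=1,2),\qquad (-1)^v.$$
For distinct $p=(g,v)$ and $p'=(g',v')$, the three groups of coordinates contribute to $\langle x_p,x_{p'}\rangle$ as follows.
$$
\begin{array}{c|ccc}
 & v-v'=0 & v-v'=\pm1 & v-v'=2\\ \hline
g=g' & & -4+0-1 & 4-10+1\\
g\ne g' & -4+2+1 & 0+0-1 & 0-2+1
\end{array}
$$
So the five values of $g$ give the required classes.

For general $b$, assign to the $20$ indices $p$ distinct rows $h_p$ of a Hadamard matrix of order $36$, which exists by Paley's construction. Normalize a Hadamard matrix of order $b$ so that its first column is constant, and delete this column. The remaining rows $k_1,\ldots,k_b$ have pairwise inner product $-1$. Let $x_{p,i}$ be the concatenation of $x_p$ and $h_p\otimes k_i$, of length $31+36(b-1)$. For $p\ne p'$ we have $\langle x_{p,i},x_{p',i'}\rangle=\langle x_p,x_{p'}\rangle$, and for $i\ne i'$ we have $\langle x_{p,i},x_{p,i'}\rangle=31-36=-5$.
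\end{proof}

\section{Theorems~\ref{odd} and~\ref{counter}---triangles}\label{triangles}

\begin{proof}[Proof of Theorem~\ref{counter}]
Here $s=18b-1$ is odd and $r=2s-1$, so $A_2(r,s)\le 18b$ by~\eqref{parity}.

Take the $20b$ vectors of Lemma~\ref{five} as vertices, and index the classes by $\mathbb Z_5$. Each of the $36b-5$ coordinates gives a bipartite color. Two vectors in the same class get $18b$ of these colors, and two vectors in different classes get $18b-2$. Add one color joining classes $g$ and $g\pm1$, and one color joining classes $g$ and $g\pm2$. Both are blow-ups of a pentagon, so they are triangle-free. Now there are $r$ colors, and every edge has at least $s$ of them.
\end{proof}

For Theorem~\ref{odd}, we use the following stability result.

\begin{lemma}\cite{CFPZ}\label{delete}
Let $H$ be a triangle-free graph on $N\ge48$ vertices, and let $h$ be the least number of vertices whose deletion makes $H$ bipartite. Then $\|H\|\le \frac{N^2}{4}-\frac{Nh}{32}$.
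\end{lemma}

\begin{proof}[Proof of Theorem~\ref{odd}]
Let $r=2s$ be large, and consider an $(r,s)$-coloring of $K^N$ without a monochromatic triangle, where $r<N\le 2r$. We have to show that $N-r=o(r)$. Enlarge every $H_c$ to a maximal triangle-free graph, and let $A_c$ be its adjacency matrix. With $J$ the all-ones matrix, let
$$M_c:=J-2A_c,\qquad E:=\sum_cA_c-s(J-I),\qquad M:=\sum_cM_c=rI-2E .$$
The entries of $E$ are nonnegative integers. Let $B$ be the $0/1$-matrix with the same support as $E$.

We first turn the parity of $s$ into an inequality. Let $y\ne0$ be a nonnegative vector with sum $Y$, and give the ordered triple $(i,j,k)$ the weight $y_iy_jy_k$. Fix $c$, and let $d:=A_cy$ and $a:=y^TA_cy$. Let $T_c$ be the total weight of the triples in which $ij$ is an edge of $H_c$ and $k$ is adjacent to neither end. Adjacent vertices have disjoint neighborhoods, so by the Cauchy--Schwarz inequality,
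$$0\le T_c=\sum_{i,j}(A_c)_{ij}\,y_iy_j(Y-d_i-d_j)=Ya-2\sum_iy_id_i^2\le\frac aY\,(Y^2-2a).$$
In particular $a\le \frac{Y^2}{2}$, and thus $T_c\le\frac Y2\,y^TM_cy$.

If $B$ vanishes on all pairs among three distinct vertices, then these vertices span $3s$ edges in all colors together. This number is odd, so some color spans exactly one edge. Adding up the weights of all triples of distinct vertices, we get
$$Y^3-3Y\sum_i y_i^2\le 3Y\,y^TBy+3\sum_cT_c\le 3Y\,y^TBy+\tfrac32Y\,y^TMy .$$
The matrix $M+2B=rI-2(E-B)$ has no positive entries off the diagonal. So for every real vector $z$, the choice $y_i=|z_i|$ gives
\begin{equation}\label{form}
\frac23\Big(\sum_i|z_i|\Big)^2-2\sum_iz_i^2\le y^T(M+2B)y\le z^T(M+2B)z .
\end{equation}

Next we approximate each $M_c$ by a matrix of rank one. Let $\delta_c:=(N^2-4\|H_c\|)/N\ge 0$. The entries of $M_c$ add up to $\delta_cN$, so $\sum_c\delta_c\le r$. By Lemma~\ref{delete}, there is a set $Z$ of $h\le8\delta_c$ vertices such that $H_c-Z$ is bipartite. Let $x_c$ be $1$ on $Z$ and on one side, and $-1$ on the other side. Let $\Delta_c:=M_c-x_cx_c^T$.

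The nonzero entries of $\Delta_c$ are $\pm2$. They belong to pairs meeting $Z$ or to nonadjacent pairs from different sides. There are at most $hN+(\frac14\delta_cN+hN)\le17\delta_cN$ such pairs, so the Frobenius norm satisfies $\|\Delta_c\|_F\le12\sqrt{\delta_cN}$. By maximality, two vertices from different sides are adjacent exactly if they have no common neighbor in $Z$. Hence a row of $M_c$ outside $Z$ is determined by the side and the neighbors in $Z$, and
$$\rank\Delta_c\le\min\{N,\ 2^{h+1}+h+1\}.$$

Let $P$ be the orthogonal projection onto the space orthogonal to $x_1,\ldots,x_r$, and let $n\ge N-r$ be its rank. Then
$$\tr(PM_c)=\tr(P\Delta_c)\le\sqrt{\rank\Delta_c}\;\|\Delta_c\|_F .$$
Fix a constant $K$. This trace is $O_K(\sqrt N)$ if $\delta_c\le K$, and it is at most $12N\delta_c/\sqrt K$ otherwise. Therefore, $\tr(PM)\le 24r^2/\sqrt K+O_K(r^{3/2})$. Also $\tr(PB)\le\|P\|_F\|B\|_F\le N\sqrt n$.

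Finally, let $z$ be a centered Gaussian vector with covariance matrix $P$. As $0\le P_{ii}\le1$,
$$\mathbb E\sum_i|z_i|=\sqrt{2/\pi}\,\sum_i\sqrt{P_{ii}}\ge\sqrt{2/\pi}\;n .$$
Taking expectations in~\eqref{form} yields
$$\frac{4}{3\pi}\,n^2\le 2n+\tr(PM)+2\tr(PB)\le\frac{24r^2}{\sqrt K}+O_K(r^{3/2}).$$
Since $K$ is arbitrary, $N-r\le n=o(r)$.
\end{proof}

\section{Theorem~\ref{main}---complete subgraphs}\label{complete}
Throughout this section, $r=\lambda q$ and $s=r-\lambda$ with $\lambda\ge10^8$, and we consider an $(r,s)$-coloring of $K^N$ without a monochromatic $K^{q+1}$. We say that $H_c$ \emph{misses} a pair of vertices if the pair is not an edge of $H_c$. Every pair is missed by exactly $\lambda$ colors.

We use two known refinements of Tur\'an's Theorem. Let $t_q(N)$ be the number of edges of the $q$-partite Tur\'an graph on $N$ vertices.

\begin{theorem}\cite{F}\label{furedi}
A graph with $N$ vertices, $t_q(N)-t$ edges and no $K^{q+1}$ can be made $q$-partite by deleting at most $t$ edges.
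\end{theorem}

\begin{theorem}\cite{B}\label{brouwer}
A triangle-free graph on $2r$ vertices which is not bipartite has at most $r^2-r+1$ edges.
\end{theorem}

The proof of the second part of Theorem~\ref{cfpz} in~\cite{CFPZ} uses that no color has a large independent set. The following lemma is a quantitative form of this observation.

\begin{lemma}\label{local}
Let $X$ be a set of $r+t$ vertices, $t\ge0$, and let $c$ be a color.
\begin{enumerate}
\item[(a)] $\|H_c[X]\|\ge\frac14rt$.
\item[(b)] If $t\le \frac q3$, then $\|H_c[X]\|\ge\frac23rt$.
\item[(c)] If $t=0$ and $X$ is independent in $H_c$, then for every $c'\ne c$ the graph $H_{c'}[X]$ is complete $q$-partite with classes of size $\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x=r+t$ and $p=\binom x2-t_q(x)$. By Tur\'an's Theorem, each of the other $r-1$ colors misses at least $p$ pairs in $X$. So $H_c$ misses at most $\lambda\binom x2-(r-1)p$ pairs in $X$, that is,
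\begin{equation}\label{count}
\|H_c[X]\|\ge(r-1)p-(\lambda-1)\binom x2 .
\end{equation}
Inserting $p\ge\frac{x(x-q)}{2q}$ gives $\|H_c[X]\|\ge\frac12(1-\frac1q)xt$, which implies (a).

Every integer $a$ satisfies $\binom a2\ge\binom\lambda2+\lambda(a-\lambda)$, so $p\ge q\binom\lambda2+\lambda t$. Inserting this gives
$$\|H_c[X]\|\ge t(r-\lambda)-(\lambda-1)\binom t2\ge tr-\lambda t^2,$$
which implies (b).

In (c), both sides of~\eqref{count} are $0$. So every other color has exactly $t_q(r)$ edges in $X$, and it induces the Tur\'an graph.
\end{proof}

Call a color $c$ \emph{balanced} if the vertex set can be partitioned into $q$ sets of size $r$ which are independent in $H_c$. By Lemma~\ref{local}(a), no independent set has more than $r$ vertices. So if $N\ge qr$ and $H_c$ is $q$-partite, then $N=qr$ and $c$ is balanced.

\begin{lemma}\label{exact}
Let $q\ge3$ and $N\in\{qr,qr+1\}$. If $H_c$ misses at most $q\binom r2+qr$ pairs, then $N=qr$ and $c$ is balanced.
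\end{lemma}

\begin{proof}
Write $H=H_c$ and $\eta=\lambda^{-1/2}\le10^{-4}$, so that $qr=\eta^2r^2$. Choose a partition $V_1,\ldots,V_q$ of the vertices which minimizes $m:=\sum_im_i$, where $m_i:=\|H[V_i]\|$. It is enough to show that $m=0$.

Since $\|H\|\ge t_q(N)-qr$, Theorem~\ref{furedi} gives $m\le qr$. Let $|V_i|=r+t_i$, and let $\mu$ be the number of pairs from different parts which $H$ misses. Altogether, $H$ misses
$$q\binom r2+r\sum_it_i+\sum_i\frac{t_i(t_i-1)}2-m+\mu$$
pairs, and $\sum_it_i\ge0$. Hence $\mu+\sum_i\frac12t_i(t_i-1)\le2qr$, and so
$$\mu\le 2qr=2\eta^2r^2\quad\mbox{and}\quad |t_i|\le3\eta r\mbox{ for all }i.$$
This has the following consequence.
\begin{quote}
$(*)$ If in some of the parts we are given subsets $L_i\subseteq V_i$ with $|L_i|\ge2\eta r$, then $H$ has a complete subgraph with one vertex in each $L_i$.
\end{quote}
Indeed, if we pick the vertices independently and uniformly, then the expected number of missed pairs among them is at most $\mu/(2\eta r)^2<1$.

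Every vertex has fewer than $2\eta r$ neighbors in its own part. Otherwise, by the minimality of $m$, it has at least $2\eta r$ neighbors in every part, and $(*)$ yields a $K^{q+1}$.

Call a vertex \emph{exceptional} if it has at most $0.505r$ neighbors in some part $V_j$ other than its own. Assign it to one such $j$. Let $Z_j$ be the set of vertices assigned to $j$, and let $h:=\sum_j|Z_j|$. Each exceptional vertex lies in at least $\frac r3$ of the $\mu$ missed pairs, so $h\le 6\mu/r\le12q$.

Let $uv$ be an edge inside a part. By $(*)$, there is another part $V_j$ in which $u$ and $v$ have fewer than $2\eta r$ common neighbors. Then $u$ or $v$ has at most $\frac12(r+5\eta r)\le0.505r$ neighbors in $V_j$, and is exceptional. Therefore,
\begin{equation}\label{inside}
m\le2\eta rh .
\end{equation}
Let $t_i^+$ and $t_i^-$ be the positive and negative parts of $t_i$. By Lemma~\ref{local}(a) and~\eqref{inside},
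$$\sum_it_i^-\le\sum_it_i^+\le\frac{4m}{r}\le8\eta h .$$
Setting $w_j:=7(\frac{m_j}r+t_j^-)$, we get
$$\sum_jw_j\le70\eta h\quad\mbox{and}\quad t_j+w_j\le78\eta h\le\frac q6 .$$

We claim that $|Z_j|\le w_j$ for every $j$. Otherwise, choose $Y\subseteq Z_j$ of size $y=\lfloor w_j\rfloor+1$. The set $V_j\cup Y$ has $r+t$ vertices, where $t=t_j+y$. The integer $t-1$ is at most $\frac q6$. Thus either $t\le1$ or $t\le2(t-1)$, and in both cases $t\le\frac q3$. Also $y\le12q=12\eta^2r$. By Lemma~\ref{local}(b), whose conclusion is trivial for $t<0$,
$$\tfrac23r(t_j+y)\le\|H[V_j\cup Y]\|\le m_j+0.505ry+\tfrac12y^2\le m_j+0.51ry .$$
This gives $y\le7(\frac{m_j}r+t_j^-)=w_j$, a contradiction.

Summing over $j$, we obtain $h\le70\eta h$. So $h=0$, and $m=0$ by~\eqref{inside}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For $q=2$, the upper bound is part of Theorem~\ref{cfpz}. Let $q\ge3$ and suppose that $N=qr+1$. On average, a color misses
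$$\frac1q\binom N2=q\binom r2+\frac{(q+1)r}{2}$$
pairs. So Lemma~\ref{exact} applies to some color, which contradicts $N=qr+1$.

It remains to describe the extremal colorings, so let $N=qr$ and $\lambda\ge7q^3$. Let $\mathcal F$ be the set of balanced colors, and let $f:=|\mathcal F|$. Every color misses at least $q\binom r2$ pairs, and the average surplus over this number is $\frac12(q-1)r$. For $q\ge3$, Lemma~\ref{exact} therefore gives $f\ge\frac r2$. For $q=2$, a color which is not bipartite has surplus at least $r-1$ by Theorem~\ref{brouwer}, so there are at most $\frac{r^2}{2(r-1)}\le\frac{2r}3$ such colors. In both cases, $f\ge\frac r3$.

Fix a partition for every color in $\mathcal F$, and call the sets in these partitions \emph{blocks}. By Lemma~\ref{local}(c), two blocks of different colors share exactly $\lambda=N/q^2$ vertices. Now fix a vertex $u$. For a uniformly random vertex, the events of lying in the $f$ blocks through $u$ have probability $\frac1q$ and are pairwise independent.

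Call $z$ \emph{far} from $u$ if fewer than $\frac f{2q}$ blocks contain both $u$ and $z$. Chebyshev's inequality gives the following two bounds.
\begin{enumerate}
\item[(i)] At most $4qN/f\le12q^2$ vertices are far from $u$.
\item[(ii)] If $z$ is not far from $u$, then all but at most $2q^2N/f\le6q^3$ vertices lie in a block together with both $u$ and $z$.
\end{enumerate}

Suppose that there is a color $c\notin\mathcal F$. In the rest of the proof, adjacency refers to $H_c$. By Lemma~\ref{local}(c), every block induces a complete $q$-partite graph. Fix a block $X$, and let $C_1,\ldots,C_q$ be its classes, each of size $\lambda$. As there is no $K^{q+1}$, every vertex $u$ has an index $i(u)$ such that $u$ has no neighbor in $C_{i(u)}$.

We claim that every non-neighbor $z$ of $u$ in $X\setminus C_{i(u)}$ is far from $u$. There is no such $z$ if $u\in X$, so let $u\notin X$. If $z$ is not far from $u$, then by (ii) and $\lambda>6q^3$, some $z'\in C_{i(u)}$ lies in a block with $u$ and $z$. Among these three vertices, $zz'$ is the only edge. This is impossible in a complete multipartite graph.

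By (i), every vertex $u$ thus has at most $12q^2$ non-neighbors in $X\setminus C_{i(u)}$. Since $\lambda>24q^2$, two vertices $u$ and $v$ with $i(u)=i(v)$ have a common neighbor in each of the other $q-1$ classes. So $u$ and $v$ are not adjacent, as otherwise we find a $K^{q+1}$. Hence $H_c$ is $q$-partite, and $c$ is balanced after all.

We conclude that all colors are balanced. Recording for each vertex its block in each color gives a code with $qr$ words and distance at least $s$. Together with~\eqref{code}, this proves the last statement of the theorem.
\end{proof}

\section{Open problems}

We expect the upper bound in Theorem~\ref{main} to hold for all $q$ and $\lambda$ except $(q,\lambda)=(2,1)$, where the pentagon is a counterexample. The case $\lambda=1$ is a conjecture of Erd\H{o}s and Gy\'arf\'as~\cite{EG}. They proved it for $q=3$ and $q=4$, and Xia and Szeider~\cite{XS} proved it for $q=5$.

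It remains to decide whether~\eqref{code} can be strict for large $r$ when $s$ is equal to $(1-\frac1q)r$ or slightly smaller. A first question is whether Theorem~\ref{odd} can be sharpened to $R(3;2s,s)\le2s+3$ for large odd $s$.

For $r=2s-1$, Mantel's Theorem gives $R(3;r,s)\le2s+1$. So the upper limit of $R(3;2s-1,s)/s$ over odd $s$ lies between $\frac{10}9$ and $2$, and we do not know its value. Our construction relies on a parity restriction which is special to binary codes, and it would be interesting to know whether colorings can also beat codes near the Tur\'an density for $q\ge3$.

\begin{thebibliography}{99}

\bibitem{AEGM}
N.~Alon, P.~Erd\H{o}s, D.~S. Gunderson, and M.~Molloy, \emph{A Ramsey-type problem and the Tur\'an numbers}, J. Graph Theory \textbf{40} (2002), 120--129.

\bibitem{B}
A.~E. Brouwer, \emph{Some lotto numbers from an extension of Tur\'an's theorem}, Report ZW 152, Mathematisch Centrum, Amsterdam, 1981.

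\bibitem{CFHMSV}
D.~Conlon, J.~Fox, X.~He, D.~Mubayi, A.~Suk, and J.~Verstra\"ete, \emph{Set-coloring Ramsey numbers via codes}, arXiv:2206.11371.

\bibitem{CFPZ}
D.~Conlon, J.~Fox, H.~T. Pham, and Y.~Zhao, \emph{Set-coloring Ramsey numbers and error-correcting codes near the zero-rate threshold}, arXiv:2305.14132.

\bibitem{EG}
P.~Erd\H{o}s and A.~Gy\'arf\'as, \emph{Split and balanced colorings of complete graphs}, Discrete Math. \textbf{200} (1999), 79--86.

\bibitem{F}
Z.~F\"uredi, \emph{A proof of the stability of extremal graphs, Simonovits' stability from Szemer\'edi's regularity}, J. Combin. Theory Ser. B \textbf{115} (2015), 66--71.

\bibitem{Le}
Y.~H. Le, \emph{Ramsey numbers for set-colorings}, Master's thesis, Karlsruher Institut f\"ur Technologie, 2022.

\bibitem{LN}
Q.~Lin and L.~Niu, \emph{Polynomially superlinear growth of set-coloring Ramsey numbers}, arXiv:2609.35079.

\bibitem{MS}
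F.~J. MacWilliams and N.~J.~A. Sloane, \emph{The theory of error-correcting codes}, North-Holland, Amsterdam, 1977.

\bibitem{P}
F.~Pfender, \emph{Complete subgraphs in multipartite graphs}, Combinatorica \textbf{32} (2012), 483--495.

\bibitem{XS}
H.~Xia and S.~Szeider, \emph{Erd\H{o}s--Gy\'arf\'as balanced five-colorings}, arXiv:2610.24484.

\end{thebibliography}

\end{document}
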